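\documentclass{article}

\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\newtheorem*{lemma*}{Lemma}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\bdeg}{\widetilde{\operatorname{bdeg}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\{-1,1\}}
\newcommand{\ii}{\mathrm{i}}

\title{A Short Proof of the Composition Theorem\\ for Approximate Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether approximate degree is multiplicative under block composition was open for many years. Sherstov proved the upper bound, and Pednekar and Podder recently proved the lower bound for all total functions. We give a short proof of their theorem, in the explicit form
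\[
\adeg(f\circ g)\ \ge\ \frac{1}{300}\,\adeg(f)\,\adeg(g).
\]
The new step is a symmetrization to two real variables. Bernstein's inequality in one variable and Chebyshev's leading-coefficient bound in the other replace all the multivariate and complex analysis of the original proof.

A small modification proves the lower bound for the bounded approximate degree of arbitrary partial functions.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

The approximate degree $\adeg(f)$ of a Boolean function $f$ is the least degree at which a real polynomial can stay within $1/3$ of $f$ on every input~\cite{NS94}. Lower bounds on it yield lower bounds on quantum query complexity~\cite{BBCMW01} and have many other uses~\cite{BT22}. Several related measures are multiplicative under block composition, among them decision tree depth and exact degree~\cite{Tal13} and, up to constants, bounded-error quantum query complexity~\cite{Rei11}. For approximate degree, Sherstov~\cite{She13robust} showed that $\adeg(f\circ g)=O(\adeg(f)\,\adeg(g))$.

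The reverse inequality was first obtained in special cases. Sherstov~\cite{She12} treated outer functions of linear approximate degree. Bun and Thaler~\cite{BT15} and Sherstov~\cite{She13andor} settled $\mathrm{AND}\circ\mathrm{OR}$. Up to logarithmic factors, Ben-David, Bouland, Garg and Kothari~\cite{BBGK18} handled symmetric outer functions, and Chakraborty et al.~\cite{CKMPSS23} handled outer functions whose approximate degree has the order of the square root of their block sensitivity. Later work covered recursive functions~\cite{CKMPS24} and gave a bound in terms of subcube stifling~\cite{CMR26}.

Pednekar and Podder~\cite{PP26} proved the lower bound for all total $f$ and $g$, and theirs is the only proof we know of. They average an approximating polynomial for $f\circ g$ into a trigonometric polynomial in $n$ angles, one for each block, and recover $f$ from the squarefree part of its multivariate Taylor series. Controlling that part takes a growth estimate in the complex plane, a passage from rational to real directions, a comparison of real and complex sup norms, and an average over complex random variables. This raises the following question.

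\begin{question}
Can the composition theorem be proved by symmetrizing to a fixed number of real variables and applying classical univariate inequalities?
\end{question}

We show that two variables suffice.

\begin{result}[Theorem~\ref{thm:main}]
All total Boolean functions $f$ and $g$ satisfy $\adeg(f\circ g)\ge\frac1{300}\,\adeg(f)\,\adeg(g)$.
\end{result}

The complete proof is Section~\ref{sec:total} together with the two lemma proofs in Appendix~\ref{app:main}. It uses three textbook facts, each of which is reproved in a few lines in Appendix~\ref{app:facts}. No statement of~\cite{PP26} is assumed.

Among partial inner functions, \cite{PP26} treats the promise thresholds by a separate construction. Our argument extends to all partial functions, with bounded approximate degree $\bdeg$ as the measure.

\begin{result}[Theorem~\ref{thm:partial}]
All partial Boolean functions $f$ and $g$ satisfy $\bdeg(f\circ g)\ge\frac1{600}\,\bdeg(f)\,\bdeg(g)$.
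\end{result}

\subsection{Overview of Proof Techniques}

Write bits as $\pm1$, and let $Q$ be a bounded polynomial of degree $D$ that approximates $f\circ g$. As in~\cite{PP26}, we use distributions $\rho_\theta$ on the inputs of $g$ with two properties. The mean of a degree-$r$ polynomial under $\rho_\theta$ is a trigonometric polynomial of degree at most $r$ in $\theta$, and $\rho_0'=\kappa g\rho_0$ with $\kappa=\Omega(\adeg(g))$. Drawing block $i$ from $\rho_0$ conditioned on $g=y_i$ turns $Q$ into a polynomial $P(y)$ that approximates $f$. We must show that the homogeneous parts $P_k$ are negligible once $k$ is well above $D/\kappa$.

Suppose we draw block $i$ from $\rho_{y_i\theta}$, with one common angle $\theta$. The mean of $Q$ is then a bounded univariate trigonometric polynomial, so Bernstein's inequality bounds its Taylor coefficient of $\theta^k$. This coefficient contains $\kappa^kP_k(y)$, which comes from differentiating $k$ distinct blocks once each. It also contains unwanted terms, in which some block is differentiated several times.

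To separate the two kinds, we reverse the angle in each block independently with probability $(1-b)/2$. A block then contributes a factor $b$ exactly when it is differentiated an odd number of times. The coefficient of $\theta^k$ becomes a polynomial in $b$ of degree at most $k$, and its coefficient of $b^k$ is exactly $\kappa^kP_k(y)$. Chebyshev's bound on leading coefficients now gives
\[
|P_k(y)|\le\frac{(2D/\kappa)^k}{2\cdot k!},
\]
and the unwanted terms never have to be estimated.

\paragraph{What is new and what is borrowed.}
The two-variable argument is Lemma~\ref{lem:levels}. It takes the place of Lemmas 4, 5 and 7 of~\cite{PP26} and of the multivariate part of their Lemma 17. Reading a Fourier level as a coefficient of a polynomial in a noise parameter is a standard device; see, for example,~\cite{IRRRY21,EI21}.

The plan of averaging and truncating is due to~\cite{PP26}. So is the key idea of building $\rho_\theta$ by rotating the degree levels defined by a dual witness. Lemma~\ref{lem:family} is a shorter derivation of their family. Their Lemmas 15 and 16 compare a commutator with an off-diagonal block, take a pair of singular vectors, and compute separately on the two classes of inputs. We take one eigenvector of the operator $gNg-N$, where $N$ is the degree operator, and bound its eigenvalue by testing on the constant function. For the uniform measure, Aaronson, Ben-David, Kothari, Rao and Tal~\cite{ABKRT21} used this operator to express spectral sensitivity.

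\section{Preliminaries}

\subsection{Notations}

Boolean functions have inputs and outputs in $\B$. The substitution $t\mapsto1-2t$ preserves degrees and turns error $1/3$ for $\{0,1\}$-valued functions into error $2/3$, so the definitions below agree with the usual ones. Polynomials are real, and products of functions are pointwise. We write $\ii$ for the imaginary unit and $\rho_0'$ for the derivative of $\rho_\theta$ with respect to $\theta$ at $0$.

\subsection{Definitions}

\begin{definition}[Approximate degree]
For $f:\B^n\to\B$, let $\adeg(f)$ be the least degree of a polynomial $p$ with $\frac13\le fp\le\frac53$ on $\B^n$. We say that such a $p$ approximates $f$.
\end{definition}

\begin{definition}[Bounded approximate degree]
For a Boolean function $f$ defined on a subset of $\B^n$, let $\bdeg(f)$ be the least degree of a polynomial $p$ with $|p|\le1$ on $\B^n$ and $fp\ge\frac13$ on the domain of $f$.
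\end{definition}

\begin{definition}[Block composition]
Let $f$ have $n$ input bits and $g$ have $m$. For $x=(x^{(1)},\dots,x^{(n)})\in(\B^m)^n$, put $(f\circ g)(x)=f(g(x^{(1)}),\dots,g(x^{(n)}))$ whenever the right side is defined.
\end{definition}

\begin{definition}[Trigonometric polynomial]
A trigonometric polynomial of degree at most $D$ is a function $T:\R\to\R$ of the form $T(\theta)=\sum_{j=-D}^{D}c_je^{\ii j\theta}$.
\end{definition}

\subsection{Basic Facts}

These facts are classical. Their usual proofs are recalled in Appendix~\ref{app:facts}.

\begin{fact}[Dual witness; see~\cite{BT22}]\label{fact:dual}
If $g:\B^m\to\B$ has $\adeg(g)=d\ge1$, then some $\psi:\B^m\to\R$ satisfies $\sum_x|\psi(x)|=1$, $\sum_x\psi(x)g(x)>\frac23$, and $\sum_x\psi(x)p(x)=0$ for all polynomials $p$ of degree less than $d$.
\end{fact}

\begin{fact}[Bernstein; see~\cite{BE95}]\label{fact:bernstein}
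A trigonometric polynomial $T$ of degree at most $D$ satisfies $\max|T'|\le D\max|T|$.
\end{fact}

\begin{fact}[Chebyshev; see~\cite{BE95}]\label{fact:chebyshev}
If $k\ge1$ and $h(b)=a_kb^k+\dots+a_0$, then $|a_k|\le2^{k-1}\max_{-1\le b\le1}|h(b)|$.
\end{fact}

\section{Warm up: Inner Functions with a Perfect Dual Witness}

This section is motivation only. Suppose the witness in Fact~\ref{fact:dual} satisfies $\psi=g|\psi|$, as it does for parity. Then for $z=\pm1$, the function $|\psi|+z\psi$ is a probability distribution on $g^{-1}(z)$. So if $Q$ approximates $f\circ g$, the polynomial
\[
P(y)=\sum_xQ(x)\prod_{i=1}^n\bigl(|\psi(x^{(i)})|+y_i\psi(x^{(i)})\bigr)
\]
approximates $f$. A monomial of $Q$ produces the variable $y_i$ only if it has degree at least $d$ in block $i$. Hence $\deg P\le\deg(Q)/d$, and $\adeg(f\circ g)\ge d\cdot\adeg(f)$. This is the primal form of dual block composition~\cite{SZ09,Lee09,She13halfspaces}.

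In this case the distributions $\rho_\theta=|\psi|+\sin(d\theta)\psi$ have the two properties from the overview, with $\kappa=d$. A general witness has the wrong sign on some inputs, but distributions with those two properties still exist. They force the high-degree parts of $P$ to be small, which is enough.

\section{Lower Bounds for Arbitrary Total Boolean Functions}\label{sec:total}

The two lemmas of this section are proved in Appendix~\ref{app:main}.

\begin{lemma}[A family of distributions]\label{lem:family}
Let $g:\B^m\to\B$ have $\adeg(g)=d\ge1$. There are a number $\kappa\ge4d/9$ and probability distributions $\rho_\theta$ on $\B^m$, for $\theta\in\R$, such that
\begin{enumerate}
\item[(a)] for every polynomial $p$, the map $\theta\mapsto\E_{\rho_\theta}[p]$ is a trigonometric polynomial of degree at most $\deg p$;
\item[(b)] $\rho_0'=\kappa g\rho_0$.
\end{enumerate}
\end{lemma}

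\begin{lemma}[Two-variable symmetrization]\label{lem:levels}
Let probability distributions $\rho_\theta$ satisfy (a) and (b) with $\kappa>0$. Let $Q$ be a polynomial of degree at most $D$ with $|Q|\le1$ on $(\B^m)^n$, and let $P_k$ be the homogeneous part of degree $k$ of
\begin{equation}\label{eq:P}
P(y)=\sum_xQ(x)\prod_{i=1}^n\bigl(1+y_i\,g(x^{(i)})\bigr)\rho_0(x^{(i)}).
\end{equation}
Then $|P_k(y)|\le\frac12(2D/\kappa)^k/k!$ for all $k\ge1$ and $y\in\B^n$.
\end{lemma}

\begin{theorem}[Composition Theorem]\label{thm:main}
For all $f:\B^n\to\B$ and $g:\B^m\to\B$,
\[
\adeg(f\circ g)\ge\frac1{300}\,\adeg(f)\,\adeg(g).
\]
\end{theorem}

\begin{proof}
Write $F=f\circ g$, $d_f=\adeg(f)$ and $d_g=\adeg(g)$. We may assume $d_f,d_g\ge1$. Let $q$ approximate $F$ with degree $\adeg(F)$. The cubic $s(t)=(3t-t^3)/2$ is odd and increasing on $[-1,1]$, with $s(1/5)=37/125>2/7$ and $s(1)=1$. So $Q=s(3q/5)$ has degree at most $D=3\,\adeg(F)$ and satisfies $\frac27\le FQ\le1$.

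Take $\rho_\theta$ and $\kappa$ from Lemma~\ref{lem:family}, and define $P$ by~\eqref{eq:P}. Every $\rho_\theta$ has total mass $1$, so (b) gives $\sum_xg(x)\rho_0(x)=0$. Therefore $(1+zg)\rho_0$ is a probability distribution on $g^{-1}(z)$ for $z=\pm1$. For $y\in\B^n$, the value $P(y)$ is thus an average of $Q$ over inputs at which $F=f(y)$, and
\[
\tfrac27\le fP\le1\qquad\text{on }\B^n.
\]

Suppose that $D\le\kappa d_f/(16e)$, and put $p=\sum_{k<d_f}P_k$. By Lemma~\ref{lem:levels} and $k!\ge(k/e)^k$, on $\B^n$ we have
\begin{equation}\label{eq:tail}
|P-p|\le\frac12\sum_{k\ge d_f}\Bigl(\frac{2eD}{\kappa k}\Bigr)^k\le\frac12\sum_{k\ge1}8^{-k}=\frac1{14}.
\end{equation}
Then $\frac3{14}\le fp\le\frac{15}{14}$, so $\frac{14}9p$ approximates $f$ with degree less than $d_f$, which is impossible. Hence
\[
\adeg(F)=\frac D3>\frac{\kappa d_f}{48e}\ge\frac{d_fd_g}{108e}>\frac{d_fd_g}{300}.\qedhere
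\]
\end{proof}

\section{Lower Bounds for Partial Boolean Functions}\label{sec:partial}

In this section we set $g=0$ outside its domain. The following variant of Lemma~\ref{lem:family} is proved in Appendix~\ref{app:partial}.

\begin{lemma}\label{lem:partial}
Let $g$ be a partial Boolean function with $\bdeg(g)=d\ge1$. There are $\kappa\ge d/4$ and probability distributions $\rho_\theta$ on $\B^m$ that satisfy (a) and (b), with $\rho_0$ supported on the domain of $g$.
\end{lemma}

\begin{theorem}\label{thm:partial}
All partial Boolean functions $f$ and $g$ satisfy $\bdeg(f\circ g)\ge\frac1{600}\,\bdeg(f)\,\bdeg(g)$.
\end{theorem}

\begin{proof}
Write $F=f\circ g$, and assume that $d_f=\bdeg(f)$ and $d_g=\bdeg(g)$ are positive. Let $q$ attain $\bdeg(F)$, and put $Q=(3q-q^3)/2$ and $D=3\,\bdeg(F)$. Then $|Q|\le1$ on the cube, and $FQ\ge\frac{13}{27}$ on the domain of $F$.

Define $P$ by~\eqref{eq:P}, using the distributions of Lemma~\ref{lem:partial}. As before, $(1+zg)\rho_0$ is a probability distribution on $g^{-1}(z)$ for $z=\pm1$. So $|P|\le1$ on $\B^n$, and $fP\ge\frac{13}{27}$ on the domain of $f$.

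The proof of Lemma~\ref{lem:levels} uses only (a) and (b). Thus if $D\le\kappa d_f/(16e)$, then~\eqref{eq:tail} holds for $p=\sum_{k<d_f}P_k$. In that case $|\frac{14}{15}p|\le1$ on $\B^n$, and $f\cdot\frac{14}{15}p\ge\frac{31}{81}>\frac13$ on the domain of $f$, contradicting $\deg p<d_f$. Hence $\bdeg(F)>d_fd_g/(192e)>d_fd_g/600$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKRT21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem.
\emph{STOC}, 2021. arXiv:2010.12629.

\bibitem{BBCMW01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf.
Quantum lower bounds by polynomials.
\emph{Journal of the ACM} 48(4), 2001.

\bibitem{BBGK18}
S.~Ben-David, A.~Bouland, A.~Garg and R.~Kothari.
Classical lower bounds from quantum upper bounds.
\emph{FOCS}, 2018.

\bibitem{BE95}
P.~Borwein and T.~Erd\'elyi.
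\emph{Polynomials and Polynomial Inequalities}.
Springer, 1995.

\bibitem{BT15}
M.~Bun and J.~Thaler.
Dual lower bounds for approximate degree and Markov--Bernstein inequalities.
\emph{Information and Computation} 243, 2015.

\bibitem{BT22}
M.~Bun and J.~Thaler.
Approximate degree in classical and quantum computing.
\emph{Foundations and Trends in Theoretical Computer Science} 15(3--4), 2022.

\bibitem{CKMPSS23}
S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar, S.~Sanyal and N.~Saurabh.
On the composition of randomized query complexity and approximate degree.
\emph{APPROX/RANDOM}, 2023.

\bibitem{CKMPS24}
S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar and N.~Saurabh.
Approximate degree composition for recursive functions.
\emph{APPROX/RANDOM}, 2024.

\bibitem{CMR26}
A.~Cornelissen, N.~S.~Mande and N.~Raja.
Subcube stifling.
arXiv:2607.04850, 2026.

\bibitem{EI21}
A.~Eskenazis and P.~Ivanisvili.
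Learning low-degree functions from a logarithmic number of random queries.
arXiv:2109.10162, 2021.

\bibitem{IRRRY21}
S.~Iyer, A.~Rao, V.~Reis, T.~Rothvoss and A.~Yehudayoff.
Tight bounds on the Fourier growth of bounded functions on the hypercube.
arXiv:2107.06309, 2021.

\bibitem{Lee09}
T.~Lee.
A note on the sign degree of formulas.
arXiv:0909.4607, 2009.

\bibitem{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity} 4, 1994.

\bibitem{PP26}
S.~Pednekar and S.~Podder.
A general composition theorem for approximate degree.
arXiv:2609.30139, 2026. Lemma numbers refer to the version that includes exact quantum query complexity.

\bibitem{Rei11}
B.~W.~Reichardt.
Reflections for quantum query algorithms.
\emph{SODA}, 2011.

\bibitem{She12}
A.~A.~Sherstov.
Strong direct product theorems for quantum communication and query complexity.
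\emph{SIAM Journal on Computing} 41(5), 2012.

\bibitem{She13andor}
A.~A.~Sherstov.
Approximating the AND-OR tree.
\emph{Theory of Computing} 9, 2013.

\bibitem{She13robust}
A.~A.~Sherstov.
Making polynomials robust to noise.
\emph{Theory of Computing} 9, 2013.

\bibitem{She13halfspaces}
A.~A.~Sherstov.
The intersection of two halfspaces has high threshold degree.
\emph{SIAM Journal on Computing} 42(6), 2013.

\bibitem{SZ09}
Y.~Shi and Y.~Zhu.
Quantum communication complexity of block-composed functions.
\emph{Quantum Information and Computation} 9(5--6), 2009.

\bibitem{Tal13}
A.~Tal.
Properties and applications of Boolean function composition.
\emph{ITCS}, 2013.

\end{thebibliography}

\appendix

\section{Proofs of Facts from the Preliminaries}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:dual}]
The functions $h$ with $|h-g|\le\frac23$ form a compact convex set that misses the subspace of polynomials of degree less than $d$. So some $\psi$ is orthogonal to the subspace and has $\sum_x\psi(x)h(x)>0$ for all such $h$. Scale it so that $\sum_x|\psi(x)|=1$, and take $h=g-\frac23\sgn\psi$.
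\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:bernstein}]
Let $D\ge1$, and suppose $\max|T'|=DL$ with $L>\max|T|$. After a shift and a change of sign, $T'(0)=DL$, and so $T''(0)=0$. The function $S(\theta)=L\sin(D\theta)-T(\theta)$ alternates in sign at the $2D$ extrema of $\sin(D\theta)$ modulo $2\pi$. It therefore has at least $2D$ distinct zeros modulo $2\pi$, and by Rolle's theorem so does $S'$. Since $S'(0)=S''(0)=0$, the function $S'$ has more than $2D$ zeros counted with multiplicity. This is impossible for a nonzero trigonometric polynomial of degree at most $D$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:chebyshev}]
The trigonometric polynomial $h(\cos\phi)$ has degree at most $k$, and its coefficients of $e^{\pm\ii k\phi}$ both equal $2^{-k}a_k$. In the average $\frac1{2k}\sum_{j=0}^{2k-1}(-1)^jh(\cos(j\pi/k))$ all other frequencies cancel, so this average equals $2^{1-k}a_k$.
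\end{proof}

\section{Proofs of the Lemmas for the Main Result}\label{app:main}

\begin{lemma*}[Restatement of Lemma~\ref{lem:family}]
If $g:\B^m\to\B$ has $\adeg(g)=d\ge1$, there are $\kappa\ge4d/9$ and probability distributions $\rho_\theta$ on $\B^m$ such that (a) $\E_{\rho_\theta}[p]$ is a trigonometric polynomial of degree at most $\deg p$ for every polynomial $p$, and (b) $\rho_0'=\kappa g\rho_0$.
\end{lemma*}

\begin{proof}
Take $\psi$ from Fact~\ref{fact:dual} and put $\mu=|\psi|$. We work with real functions on the support of $\mu$, with inner product $\langle u,w\rangle=\E_\mu[uw]$. Let $V_k$ be the space of functions given by polynomials of degree at most $k$, with $V_{-1}=\{0\}$. For any function $u$, write $u_k$ for its orthogonal projection onto $V_k\cap V_{k-1}^\perp$. Since $V_m$ is the whole space, $u=u_0+\dots+u_m$. Define the self-adjoint operators
\[
Nu=\sum_kk\,u_k,\qquad Mu=gN(gu)-Nu.
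\]

The function $r=\sum_{k\ge d}g_k$ differs from $g$ by an element of $V_{d-1}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:energy}
\langle g,Ng\rangle\ge d\,\E_\mu[r^2]\ge d\Bigl(\sum_x\psi(x)r(x)\Bigr)^2=d\Bigl(\sum_x\psi(x)g(x)\Bigr)^2.
\end{equation}
The constant function $1$ is a unit vector with $N1=0$, so $\langle1,M1\rangle=\langle g,Ng\rangle\ge4d/9$. Hence $M$ has a unit eigenvector $u$ with eigenvalue $\kappa\ge4d/9$. Put $w=gu$. Multiplying the equation $Mu=\kappa u$ pointwise by $w$ gives
\begin{equation}\label{eq:eigen}
u\,Nw-w\,Nu=\kappa gu^2.
\end{equation}

Now set $v_k=u_k-\ii w_k$ and
\[
\rho_\theta=\frac\mu2\,\Bigl|\sum_ke^{\ii k\theta}v_k\Bigr|^2,
\]
extended by zero outside the support of $\mu$. For any polynomial $p$,
\[
\sum_x\rho_\theta(x)p(x)=\frac12\sum_{j,k}e^{\ii(k-j)\theta}\,\E_\mu[\,p\,v_k\overline{v_j}\,].
\]
If $j>k+\deg p$, then the real and imaginary parts of $pv_k$ lie in $V_{j-1}$, so the expectation vanishes. By symmetry it also vanishes if $k>j+\deg p$. The sum is therefore a trigonometric polynomial of degree at most $\deg p$. Taking $p=1$ shows that the total mass of $\rho_\theta$ is constant, and it equals $1$ because $\rho_0=\mu(u^2+w^2)/2=\mu u^2$. So the $\rho_\theta$ are probability distributions satisfying (a). Finally, by~\eqref{eq:eigen},
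\[
\rho_0'=\mu\operatorname{Re}\bigl[(u+\ii w)\cdot\ii(Nu-\ii Nw)\bigr]=\mu\,(u\,Nw-w\,Nu)=\kappa g\rho_0.\qedhere
\]
\end{proof}

\begin{lemma*}[Restatement of Lemma~\ref{lem:levels}]
Let probability distributions $\rho_\theta$ satisfy (a) and (b) with $\kappa>0$. If $\deg Q\le D$ and $|Q|\le1$ on the cube, then the homogeneous parts of the polynomial $P$ in~\eqref{eq:P} satisfy $|P_k(y)|\le\frac12(2D/\kappa)^k/k!$ for all $k\ge1$ and $y\in\B^n$.
\end{lemma*}

\begin{proof}
Fix $y$ and $k$. For $\theta\in\R$ and $b\in[-1,1]$, let $H(\theta,b)$ be the mean of $Q$ when the blocks are independent and block $i$ has distribution
\[
\pi_i=\frac{1+by_i}2\,\rho_\theta+\frac{1-by_i}2\,\rho_{-\theta}.
\]
Then $|H|\le1$. The mean of a monomial of $Q$ factors over the blocks, so by (a), $H(\cdot,b)$ is a trigonometric polynomial of degree at most $D$. Let $h(b)$ be the coefficient of $\theta^k$ in its Taylor series at $0$. Applying Fact~\ref{fact:bernstein} $k$ times gives
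\[
|h(b)|\le D^k/k!\qquad(-1\le b\le1).
\]

Each $\rho_\theta(x)$ is a trigonometric polynomial, by (a) for the indicator of $x$. Splitting it into even and odd parts and using (b), we get
\[
\pi_i=\bigl(\rho_0+O(\theta^2)\bigr)+b\theta\,\bigl(\kappa y_i\,g\rho_0+O(\theta^2)\bigr),
\]
where each $O(\theta^2)$ is a power series in $\theta$ that is divisible by $\theta^2$ and does not involve $b$. Substitute this into $H=\sum_xQ(x)\prod_i\pi_i(x^{(i)})$ and multiply out. Every factor $b$ comes with a factor $\theta$. So $h$ is a polynomial of degree at most $k$, and the $O(\theta^2)$ terms contribute nothing to the coefficient of $b^k\theta^k$. Deleting those terms turns $H$ into $P(\kappa b\theta y)$. The coefficient of $b^k$ in $h$ is therefore $\kappa^kP_k(y)$, and Fact~\ref{fact:chebyshev} gives $\kappa^k|P_k(y)|\le2^{k-1}D^k/k!$.
\end{proof}

\section{Proof of the Lemma for Partial Functions}\label{app:partial}

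\begin{lemma*}[Restatement of Lemma~\ref{lem:partial}]
Let $g$ be a partial Boolean function, extended by zero, with $\bdeg(g)=d\ge1$. There are $\kappa\ge d/4$ and probability distributions $\rho_\theta$ on $\B^m$ that satisfy (a) and (b), with $\rho_0$ supported on the domain of $g$.
\end{lemma*}

\begin{proof}
Let $K$ be the set of functions $h$ with $|h|\le1$ on the cube and $gh\ge\frac13$ on the domain of $g$. It is compact and convex, and it contains no polynomial of degree less than $d$. So some $\psi$ with $\sum_x|\psi(x)|=1$ is orthogonal to those polynomials and has $\sum_x\psi(x)h(x)>0$ for all $h\in K$.

Put $\mu=|\psi|$, and let $\alpha,\beta,\gamma$ be the $\mu$-measures of the sets $\{g\psi>0\}$, $\{g\psi<0\}$ and $\{g=0\}$. Choose $h\in K$ equal to $g/3$ on the first set and to $-\sgn\psi$ on the rest of the support of $\mu$. This gives $\alpha/3>\beta+\gamma=1-\alpha$. Hence $\alpha>\frac34$ and
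\[
\sum_x\psi(x)g(x)=\alpha-\beta=2\alpha-1+\gamma>\tfrac12+\gamma.
\]

Now repeat the proof of Lemma~\ref{lem:family} with two changes. First, cap the frequencies as in~\cite{PP26}: with $\tau_k=\min\{k,d\}$, put $Nu=\sum_k\tau_ku_k$, and use $e^{\ii\tau_k\theta}$ in the definition of $\rho_\theta$. Inequality~\eqref{eq:energy} still holds, and so does the degree bound in (a), because $|\tau_k-\tau_j|\le|k-j|$. Second, put
\[
Mu=gN(gu)-g^2N(g^2u).
\]
Since $N1=0$ and $\|N\|\le d$, we have $\langle g^2,Ng^2\rangle=\langle1-g^2,N(1-g^2)\rangle\le d\gamma$. Together with~\eqref{eq:energy}, this gives
\[
\langle1,M1\rangle\ge d\bigl(\tfrac12+\gamma\bigr)^2-d\gamma\ge d/4.
\]
So $M$ has a unit eigenvector $u$ with eigenvalue $\kappa\ge d/4$. The function $u=Mu/\kappa$ vanishes outside the domain of $g$, so $g^2u=u$. For $w=gu$ we therefore again have $w^2=u^2$ and~\eqref{eq:eigen}. The rest of the proof is unchanged, and $\rho_0=\mu u^2$ is supported on the domain of $g$.
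\end{proof}

\end{document}
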